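\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\Pc}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\before}{\vartriangleright}

\title{Efficient and Envy-Free Random Assignment\\ Is Inherently Sequential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Random assignment is the standard way to allocate indivisible objects fairly without money. For every profile of rankings, the \emph{PS (probabilistic serial)} rule returns in polynomial time an assignment that is efficient and envy-free with respect to stochastic dominance (SD). We determine whether these two properties can be achieved by a fast parallel algorithm. We show that computing \emph{any} SD-efficient and SD-envy-free assignment is $\Pc$-hard, so no rule with both properties is in $\NC$ unless $\NC=\Pc$. The result holds for strict preferences, and it persists if envy $2^{-n^{\delta}}$ is tolerated. In particular, deciding whether PS gives an agent an object with positive probability is $\Pc$-complete. The proof constructs profiles on which the two axioms alone force the agents' cumulative shares to execute a given circuit. We complement the lower bound with two randomized parallel algorithms. SD-efficiency can be combined in $\RNC$ with SD-proportionality and equal treatment of equals, and also with envy at most $1/\mathrm{polylog}(n)$.
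\end{abstract}

\section{Introduction}

In the random assignment problem, $n$ agents rank $n$ objects and each agent receives one object by lottery~\cite{HZ79,BM01}. The problem models the allocation of housing, school seats and jobs when payments are not allowed. Since only rankings are reported, lotteries are compared by stochastic dominance. The central requirements are \emph{SD-efficiency} and \emph{SD-envy-freeness}.

Bogomolnaia and Moulin~\cite{BM01} showed that both are met by the \emph{PS (probabilistic serial)} rule. Under PS, each agent eats her best remaining object at unit speed from time $0$ to time $1$, and the amounts eaten are the probabilities. The rule is a building block for assignment with indifferences~\cite{KS06}, for cake cutting~\cite{AY14}, and for lotteries that are fair both ex ante and ex post~\cite{AFSV24}.

The agents in PS act simultaneously, but the usual algorithm handles the exhaustion of the objects one event after another. It is natural to ask whether this can be avoided. Parallel algorithms for allocation were studied by Zheng and Garg~\cite{ZG19} for housing markets and by Garg and Psomas~\cite{GP23} for fair division. Their lower bounds show hardness for the comparator class $\CC$, a subclass of $\Pc$ that is believed to be proper. To our knowledge, the parallel complexity of PS has remained undetermined. A lower bound for PS would also not be the whole answer, because other assignments can satisfy the same axioms~\cite{BM01,Cho16}. We therefore ask: \emph{can some SD-efficient and SD-envy-free assignment be computed in polylogarithmic time on polynomially many processors?}

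We show that it cannot, unless every polynomial-time problem can. Two ideas drive the proof. First, by regrouping the agents from one set of objects to the next, the designer of a profile can apply an arbitrary linear map, with coefficients of either sign, to small deviations in the agents' cumulative shares. A pair of objects that some agents rank consecutively then supplies an absolute value. Second, the regrouping can be made so thorough that the two axioms leave no freedom in these shares.

Our main results are as follows.

\begin{theorem}\label{th:main}
For strict preferences, computing an SD-efficient and SD-envy-free random assignment is $\Pc$-hard. For every fixed $\delta>0$, the same holds for computing an SD-efficient and $2^{-n^{\delta}}$-envy-free random assignment.
\end{theorem}

\begin{theorem}\label{th:ps}
Deciding whether PS gives a specified agent a specified object with positive probability is $\Pc$-complete. For every fixed $\delta>0$, approximating this probability within additive error $2^{-n^{\delta}}$ is $\Pc$-hard.
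\end{theorem}

\noindent The construction also has a consequence that needs no complexity assumption.

\begin{theorem}\label{th:tiny}
For infinitely many $n$, there is a strict profile at which every SD-efficient and SD-envy-free assignment has a positive entry of size $2^{-\Omega(\sqrt n\log n)}$.
\end{theorem}

\noindent The following algorithms show that the difficulty disappears under two natural relaxations of envy-freeness.

\begin{theorem}\label{th:prop}
An assignment that is SD-efficient, is SD-proportional and treats equals equally can be computed in $\RNC$.
\end{theorem}

\begin{theorem}\label{th:approx}
For $0<\eps\le 1$, there is a randomized algorithm (RMA) that computes an SD-efficient and $\eps$-envy-free assignment in parallel time $O(\eps^{-1}\log^2(n/\eps))$ on $\mathrm{poly}(n/\eps)$ processors.
\end{theorem}

Table~\ref{tab} summarizes the results. They settle the exact problem. They do not settle the case of inverse-polynomial envy. All proofs are in the appendix.

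\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
Fairness, together with SD-efficiency & Complexity & Reference\\
\midrule
SD-envy-free & $\Pc$-complete & Theorem~\ref{th:main} and \cite{BM01}\\
$2^{-n^\delta}$-envy-free & $\Pc$-complete & Theorem~\ref{th:main} and \cite{BM01}\\
$1/\mathrm{polylog}(n)$-envy-free & $\RNC$ & Theorem~\ref{th:approx}\\
SD-proportional, equal treatment of equals & $\RNC$ & Theorem~\ref{th:prop}\\
\bottomrule
\end{tabular}
\smallskip
\caption{Parallel complexity of fair and SD-efficient random assignment.}
\label{tab}
\end{table}

\section{Preliminaries}

\subsection{Random assignment setting}

There is a set $N$ of $n$ agents and a set $O$ of $n$ objects. Each agent $i$ has a strict ranking $\succ_i$ of $O$. An \emph{upper contour set} of $i$ is a nonempty initial segment of her ranking. A \emph{random assignment} is a bistochastic matrix $x=(x_{io})$. We write $x_i(U)=\sum_{o\in U}x_{io}$, and we say that $i$ \emph{holds} $o$ if $x_{io}>0$.

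\subsection{Properties of assignments}

An assignment $x$ is \emph{SD-efficient} if there is no assignment $x'\neq x$ with $x'_i(U)\ge x_i(U)$ for every agent $i$ and every upper contour set $U$ of $i$. It is \emph{$\eps$-envy-free} if
\[
x_i(U)\ \ge\ x_j(U)-\eps\qquad\text{for all $i,j\in N$ and all upper contour sets $U$ of $i$,}
\]
and \emph{SD-envy-free} if this holds with $\eps=0$. It is \emph{SD-proportional} if $x_i(U)\ge |U|/n$ for every $i$ and every upper contour set $U$ of $i$. It \emph{treats equals equally} if agents with the same ranking have the same row.

A \emph{price order} for $x$ is a linear order $\before$ on $O$ such that
\begin{equation}\label{eq:price}
\text{if $i$ holds $b$ and $a\succ_i b$, then $a\before b$.}
\end{equation}
We read $a\before b$ as ``$a$ precedes $b$''. We use two facts due to Bogomolnaia and Moulin~\cite{BM01}.
\begin{itemize}
\item[(F1)] An assignment is SD-efficient if and only if the relation ``some holder of $b$ prefers $a$ to $b$'' is acyclic, that is, if and only if it has a price order.
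\item[(F2)] The PS assignment is SD-efficient and SD-envy-free, and it can be computed in polynomial time.
\end{itemize}

\subsection{Parallel complexity}

The class $\NC$ consists of the problems solvable in polylogarithmic time on polynomially many processors, and $\RNC$ is its randomized version with success probability at least $1/2$. Evaluating a circuit of NAND gates is $\Pc$-complete under logspace reductions~\cite{Lad75,GHR95}. We call a search problem \emph{$\Pc$-hard} if a circuit can be mapped in logspace to an instance such that the value of the circuit can be read in logspace from every valid solution. An $\NC$ algorithm for such a problem would imply $\NC=\Pc$.

\section{A detour to absolute-value programs}

We first restate circuit evaluation in a form that suits cumulative shares. For a vector $v$, let $|v|$ be its coordinatewise absolute value.

\begin{definition}
A \emph{program} of dimension $d\ge2$ and length $S\le 2d-1$ consists of a vector $v^1\in\{-1,0,1\}^d$ and $d\times d$ matrices $A^s,B^s$, $1\le s<S$, with entries in $\{-2,\dots,2\}$. It generates the integer vectors
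\[
v^{s+1}=A^sv^s+B^s|v^s|\qquad(1\le s<S).
\]
We require that $\|v^s\|_\infty\le 2^{s-1}$ for all $s$ and that $v^S_1\ne0$. The program \emph{accepts} if $v^S_1>0$.
\end{definition}

\begin{proposition}\label{pr:program}
Given a NAND circuit with $c\ge2$ nodes and an integer $d\ge c$ in unary, one can construct in logspace a program of dimension $d$ and length at most $2c-1$ that accepts if and only if the circuit outputs true.
\end{proposition}

\section{The relay profile}\label{sec:profile}

We now turn a program into a profile. The agents pass through $S+1$ stages and are regrouped between consecutive stages. Put
\[
K=20d,\qquad n=2dK=40d^2 .
\]

\subsection{Objects, homes and rankings}

\paragraph{Objects.} Let $G_0=\{e\}$. For $1\le s\le S+1$, \emph{stage} $s$ is the set
\[
G_s=\{g^+_{s,p},\,g^-_{s,p}: 1\le p\le d\}.
\]
The objects $g^+_{s,p}$ and $g^-_{s,p}$ are \emph{twins}. Write $C_s=G_0\cup\dots\cup G_s$. Since $|C_{S+1}|\le 1+4d^2\le n$, we can add filler objects to reach exactly $n$ objects.

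\paragraph{Homes.} In each stage $1\le s\le S+1$, agent $i$ has a \emph{home} $h_s(i)\in G_s$. Every object of the stage is the home of exactly $K$ agents, its \emph{residents}. For $s\le S$, half of the residents of each object are its \emph{stayers} and the other half are its \emph{crossers}. Each of these $4d$ groups of $K/2$ agents is a \emph{cohort}.

Fix a set $E$ of $n/2$ agents. The residents of $g^\pm_{1,p}$ are $K/2\pm v^1_p$ agents from $E$ and $K/2\mp v^1_p$ agents from outside $E$.

For $1\le s\le S$, each cohort $\kappa$ of stage $s$ sends $5\pm\Delta_{p\kappa}$ of its members to be residents of $g^\pm_{s+1,p}$, where
\[
\Delta_{p\kappa}=
\begin{cases}
\phantom{-}A^s_{pq}-B^s_{pq}&\text{if $\kappa$ is the stayers of $g^+_{s,q}$,}\\
-A^s_{pq}-B^s_{pq}&\text{if $\kappa$ is the stayers of $g^-_{s,q}$,}\\
\phantom{-}B^s_{pq}&\text{if $\kappa$ is the crossers of $g^+_{s,q}$, or the crossers of $g^-_{s,q}$.}
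\end{cases}
\]
Here we set $A^S=B^S=0$. Each cohort sends $10d=K/2$ agents in total. Each object receives $20d=K$ agents, because $\sum_\kappa\Delta_{p\kappa}=0$. Since $|\Delta_{p\kappa}|\le4$, every cohort sends at least one agent to every object of the next stage.

\paragraph{Rankings.} If $i\in E$, her ranking starts with $e$. Then, for $s=1,\dots,S+1$ in turn, agent $i$ lists
\begin{enumerate}
\item her home $h_s(i)$;
\item all objects of $G_{s-1}$ that she has not yet listed, in a fixed order;
\item the twin of $h_s(i)$, if $s\le S$ and she is a crosser in stage $s$.
\end{enumerate}
All remaining objects follow in a fixed order. Step~2 gives the residents of an object a common upper contour set, which is what allows envy-freeness to compare them.

The following properties are immediate from the construction.
\begin{itemize}
\item[(R1)] The set $C_{s-1}\cup\{h_s(i)\}$ is an upper contour set of $i$. If $i$ is a crosser in stage $s$, so is the set obtained by adding the twin of $h_s(i)$.
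\item[(R2)] Agent $i$ prefers $h_s(i)$ to every other object of $G_s$ and, for $s\le S$, to every object of $G_{s+1}$.
\item[(R3)] Let $1\le s\le S$ and $g\in G_s$. If $i$ is neither a resident of $g$ nor a crosser of its twin, then $h_{s+1}(i)\succ_i g$.
\item[(R4)] For $1\le s\le S$, $g\in G_s$ and $o\in G_{s+1}$, some agent has homes $g$ and $o$.
\end{itemize}

\subsection{Target shares}

The next example shows where the absolute value comes from.

\begin{example}[Illustration of a pair of twins]
Consider eating on twins $g,g'$ that have one stayer and one crosser each. The residents of $g$ arrive at time $0$ and those of $g'$ at time $0.3$. Left to their residents, the objects would run out at times $0.5$ and $0.8$, that is, at $m\mp z$ with $m=0.65$ and $z=0.15$. At time $0.5$, however, the crosser of $g$ joins $g'$, which therefore runs out at time $0.7$. Both crossers leave the pair at time $m+|z|/3$. The same is true if the arrival times of the two objects are exchanged.
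\end{example}

For $1\le s\le S$, define
\[
m_s=\frac1n+\frac sK,\qquad
\rho_s=\frac{2}{nK}\Bigl(\frac{4}{3K}\Bigr)^{s-1},\qquad
z^s=\rho_sv^s,\qquad
y(g^\pm_{s,p})=m_s\pm z^s_p .
\]
We also use the functions
\[
\varphi(\alpha,\beta)=\min\Bigl\{\alpha,\frac{2\alpha+\beta}{3}\Bigr\},\qquad
\psi(\alpha,\beta)=\max\Bigl\{\frac{2\alpha+\beta}{3},\frac{\alpha+2\beta}{3}\Bigr\}.
\]
Both are $1$-Lipschitz in the maximum norm.

The \emph{target share} $a^s_i$ is the total amount of $C_s$ that agent $i$ is meant to hold. Let $a^0_i=2/n$ for $i\in E$, and $a^0_i=0$ otherwise. For $1\le s\le S$, let $g=h_s(i)=g^\pm_{s,p}$ have twin $g'$, and put
\begin{equation}\label{eq:target}
a^s_i=
\begin{cases}
\varphi(y(g),y(g'))=m_s\pm\frac23z^s_p-\frac13|z^s_p|&\text{if $i$ is a stayer,}\\[3pt]
\psi(y(g),y(g'))=m_s+\frac13|z^s_p|&\text{if $i$ is a crosser.}
\end{cases}
\end{equation}
The regrouping was chosen so that averaging the targets of one stage performs one step of the program.

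\begin{proposition}\label{pr:relay}
For $1\le s\le S$ and $g\in G_s$,
\[
y(g)=\frac1K\Bigl(1+\sum_{i:\,h_s(i)=g}a_i^{s-1}\Bigr)
\qquad\text{and}\qquad
|y(g)-m_s|\le\frac1{20K}.
\]
\end{proposition}

\section{Hardness results}

Our main technical step is that the axioms enforce the targets. Let
\[
\eps_0=\frac{\rho_S}{10S},\qquad o^*=g^+_{S,1},
\]
and let $i^*$ be a crosser of $g^-_{S,1}$.

\begin{proposition}\label{pr:rigid}
Let $0\le\eps\le\eps_0$, and let $x$ be an SD-efficient and $\eps$-envy-free assignment for the relay profile. Then:
\begin{enumerate}
\item[(i)] $|x_i(C_s)-a^s_i|\le(5s+1)\eps$ for all $i\in N$ and $0\le s\le S$;
\item[(ii)] if the program rejects, then $x_{i^*o^*}=0$;
\item[(iii)] if the program accepts, then $\bigl|x_{i^*o^*}-\frac43z^S_1\bigr|\le\frac{20}{3}S\eps$, and in particular $x_{i^*o^*}>0$.
\end{enumerate}
\end{proposition}

Nothing is assumed about how $x$ was computed, so the proof cannot follow an eating process. It shows instead that, in a price order, every object of a stage precedes every object of the next stage. Otherwise, (R4) supplies a resident of a next-stage object who holds none of it, and she envies another resident. Once the stages are ordered, each object is confined to its residents and the crossers of its twin. Envy-freeness then determines their shares.

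Theorems~\ref{th:main}, \ref{th:ps} and~\ref{th:tiny} follow from Propositions~\ref{pr:program} and~\ref{pr:rigid}.

\section{RMA --- Repeated Matching Algorithm}

We turn to the positive results. Both use the theorem of Mulmuley, Vazirani and Vazirani~\cite{MVV87}: in a graph with $M$ vertices and polynomially bounded integer weights, a minimum-weight perfect matching can be found with probability at least $1/2$ in parallel time $O(\log^2M)$ on $\mathrm{poly}(M)$ processors. Let $r_i(o)\in\{1,\dots,n\}$ be the position of $o$ in the ranking of $i$.

RMA applies the iterated matching method of Brustle et al.~\cite{BDNSV20} to copies of the objects.
\begin{enumerate}
\item Let $L=\lceil1/\eps\rceil$, and create $L$ copies of each object.
\item In each of $L$ rounds, match every agent to a distinct remaining copy so as to minimize the sum of the ranks $r_i(o)$. Remove the matched copies.
\item Return $x$, where $x_{io}$ is the number of copies of $o$ matched to $i$, divided by $L$.
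\end{enumerate}
This algorithm gives Theorem~\ref{th:approx}. For Theorem~\ref{th:prop}, one matching suffices. It is computed in a graph that encodes SD-proportionality, of the kind used by Aziz et al.~\cite{AGMW15}.

\section{Extensions}

\subsection{Indifferences and lotteries}

The relay profile has strict preferences and equally many agents and objects. Theorem~\ref{th:main} therefore holds in every model that includes such instances, in particular for preferences with indifferences~\cite{KS06}. It also holds if the output is an explicit lottery over deterministic assignments, since the lottery shows whether $i^*$ ever receives $o^*$. Thus the lottery of Aziz et al.~\cite{AFSV24}, which implements PS, is $\Pc$-hard to compute.

\subsection{Cake cutting}

Aziz and Ye~\cite{AY14} call a division of a cake \emph{robust envy-free} if it is envy-free for all value densities that are ordinally equivalent to the reported ones. Represent the objects of a relay profile by $n$ intervals of equal length, and give agent $i$ density $n+1-r_i(o)$ on interval $o$. Robust envy-freeness implies the inequalities $x_i(U)\ge x_j(U)$ for the fractions of the intervals received. Taking $U=O$ shows that these fractions form a bistochastic matrix when the whole cake is allocated. Hence it is $\Pc$-hard to find a robust envy-free division of the whole cake that no other division stochastically dominates, even for piecewise constant densities.

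\section{Related work and discussion}

The closest work is that of Garg and Psomas~\cite{GP23}, who give parallel algorithms for several fair division problems and prove that computing the round-robin allocation is $\CC$-hard. Zheng and Garg~\cite{ZG19} prove $\CC$-hardness for the core of a housing market. The class $\CC$ is due to Mayr and Subramanian~\cite{MS92}. Both lower bounds concern one prescribed outcome. Theorem~\ref{th:main} gives hardness for all of $\Pc$, and it applies to every outcome that satisfies the axioms.

The usual characterizations of PS add an invariance axiom that relates different profiles~\cite{BH12,HHKKU14}, so they do not yield a lower bound for the search problem. Cho~\cite{Cho16} studies profiles at which PS is the only SD-efficient and SD-envy-free assignment. Proposition~\ref{pr:rigid} is a statement of that type for the shares that carry the computation, and it is stable under a small amount of envy.

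Our reduction uses exponentially small quantities, as the $\Pc$-completeness proof for maximum flow uses exponentially large capacities~\cite{GSS82}. Maximum flow is in $\RNC$ when the capacities are small~\cite{KUW86,MVV87}. In our problem the input contains no numbers at all, and Theorem~\ref{th:tiny} shows that the axioms themselves force the small quantities to appear.

\section{Conclusion}

We have shown that no SD-efficient and SD-envy-free rule has a fast parallel algorithm unless $\NC=\Pc$, while SD-proportionality and approximate envy-freeness can each be combined with SD-efficiency in $\RNC$. The main remaining question is whether envy $1/\mathrm{poly}(n)$ can be achieved together with SD-efficiency in polylogarithmic time. It would also be interesting to know how fast one can draw a single matching whose marginals are close to those of PS.

\appendix

\section*{Proof of Proposition~\ref{pr:program}}

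\begin{proof}
Give each node its own coordinate, with the output node at coordinate~$1$. Unused coordinates stay zero. In $v^1$, put $+1$ at true inputs, $-1$ at false inputs, and $0$ elsewhere. Process the gates in topological order. A gate $p$ with inputs $q$ and $r$ takes two steps.
\begin{enumerate}
\item Replace $v_p$ by $v_q-v_r$, and keep all other coordinates.
\item Replace $v_p$ by $|v_p|-v_q-v_r$, and double all other coordinates.
\end{enumerate}
Both steps have the required form, with entries in $\{-2,\dots,2\}$.

We claim that after $k$ gates, every input and every processed gate has coordinate $2^k$ if it is true and $-2^k$ if it is false, and all other coordinates are zero. This holds for $k=0$. The next gate receives
\[
|v_q-v_r|-v_q-v_r=-2\min\{v_q,v_r\},
\]
which equals $-2^{k+1}$ if both of its inputs are true and $2^{k+1}$ otherwise. The other coordinates are doubled, so the claim follows.

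The intermediate vector has norm at most $2^{k+1}$, so $\|v^s\|_\infty\le2^{s-1}$ for all $s$. There are at most $c-1$ gates, so $S\le2c-1$. Each matrix entry is determined by the description of one gate and can be computed in logspace. \qed
\end{proof}

\section*{Proof of Proposition~\ref{pr:relay}}

\begin{proof}
For $g=g^\pm_{1,p}$,
\[
\frac1K\Bigl(1+\Bigl(\frac K2\pm v^1_p\Bigr)\frac2n\Bigr)=\frac1K+\frac1n\pm\frac{2v^1_p}{nK}=m_1\pm z^1_p .
\]

Now let $1\le s<S$. Members of a cohort $\kappa$ of stage $s$ have a common target $a_\kappa$. For the pair $g^\pm_{s,q}$, denote the two stayer targets by $a_+$ and $a_-$, and the crosser target by $a_\times$. By \eqref{eq:target},
\[
a_++a_-+2a_\times=4m_s,\qquad a_+-a_-=\tfrac43z^s_q,\qquad 2a_\times-a_+-a_-=\tfrac43|z^s_q| .
\]
Summing over $q$, the first identity gives $5\sum_\kappa a_\kappa=20d\,m_s=Km_s$. The other two give
\[
\sum_\kappa\Delta_{p\kappa}a_\kappa=\frac43\sum_q\bigl(A^s_{pq}z^s_q+B^s_{pq}|z^s_q|\bigr)=\frac43\rho_sv^{s+1}_p=Kz^{s+1}_p .
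\]
Hence, for $g=g^\pm_{s+1,p}$,
\[
\frac1K\Bigl(1+\sum_\kappa(5\pm\Delta_{p\kappa})a_\kappa\Bigr)=\frac1K+m_s\pm z^{s+1}_p=y(g).
\]

Finally, $|z^s_p|\le\rho_s2^{s-1}\le\frac{2}{nK}\le\frac1{20K}$, because $\frac8{3K}\le1$ and $n\ge40$. \qed
\end{proof}

\section*{Proof of Proposition~\ref{pr:rigid}}

\begin{proof}
By (F1), $x$ has a price order $\before$. Our choice of $\eps_0$ gives
\begin{equation}\label{eq:small}
10S\eps\le\rho_S\le\frac1{20K}.
\end{equation}
We use two observations repeatedly.
\begin{itemize}
\item[(O1)] If $U$ is an upper contour set of both $i$ and $j$, then $|x_i(U)-x_j(U)|\le\eps$.
\item[(O2)] Let $o$ be the first object of $G_s$ in the price order, where $1\le s\le S+1$. Then some resident $i$ of $o$ has $x_{io}\ge1/K$.
\end{itemize}
The first follows from $\eps$-envy-freeness. For the second, an agent who is not a resident of $o$ prefers her own home in $G_s$ to $o$, so by \eqref{eq:price} she does not hold $o$. The whole of $o$ is therefore shared among its $K$ residents.

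We prove (i) by induction on $s$.

\paragraph{Base case.} The set $\{e\}$ is an upper contour set of all $n/2$ agents in $E$. By (O1), $x_{je}\le2/n+\eps$ for every $j\in E$.

Let $o$ be the first object of $G_1$, and suppose that $o\before e$. Take $i$ as in (O2), and take a resident $j$ of $o$ with $j\in E$. Since $e\succ_jo$, agent $j$ does not hold $o$. The set $\{e,o\}$ is an upper contour set of $j$, so
\[
\frac1K-\eps\ \le\ x_i(\{e,o\})-\eps\ \le\ x_j(\{e,o\})\ \le\ \frac2n+\eps .
\]
This contradicts \eqref{eq:small}, because $\frac2n=\frac1{dK}\le\frac1{2K}$.

Thus $e$ precedes all of $G_1$. An agent outside $E$ prefers her home in $G_1$ to $e$, so she does not hold $e$. The shares of $e$ within $E$ therefore have average $2/n$, and by (O1) each is within $\eps$ of $2/n$. This proves (i) for $s=0$.

\paragraph{Inductive step.} Let $1\le s\le S$, and assume (i) for $s-1$. Put $\eta=(5s-4)\eps$. For each agent $i$ and each $g\in G_s$, define
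\[
b_i=x_i(C_{s-1}),\qquad c_i=b_i+x_{i,h_s(i)},\qquad
Y(g)=\frac1K\Bigl(1+\sum_{i:\,h_s(i)=g}b_i\Bigr).
\]
By Proposition~\ref{pr:relay} and the induction hypothesis,
\begin{equation}\label{eq:Y}
|Y(g)-y(g)|\le\eta,\qquad |Y(g)-m_s|\le\frac1{20K}+\eta .
\end{equation}
By (R1) and (O1), the values $c_i$ of the residents of $g$ differ by at most $\eps$. Their average is at most $Y(g)$, with equality if only residents hold $g$. In particular,
\begin{equation}\label{eq:upper}
c_i\le Y(h_s(i))+\eps\qquad\text{for every agent $i$.}
\end{equation}

Call $g\in G_s$ \emph{confined} if it is held only by its residents and by the crossers of its twin. By (R3) and \eqref{eq:price}, an object of $G_s$ that precedes all of $G_{s+1}$ is confined.

\medskip\noindent\textbf{Claim 1.} \emph{Let $g,g'\in G_s$ be twins with $g\before g'$. Write $f_i=x_i(C_{s-1}\cup\{g,g'\})$ and $M=\frac13(2Y(g')+Y(g))$. Let $R$ consist of the residents of $g'$ and the crossers of $g$.}
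\begin{enumerate}
\item[(a)] \emph{No resident $i$ of $g'$ holds $g$, so $f_i=c_i$ for these agents.}
\item[(b)] \emph{If $g$ is confined, then $|c_i-Y(g)|\le\eps$ for every resident $i$ of $g$.}
\item[(c)] \emph{If both twins are confined, then $|f_i-M|\le3\eps$ for every $i\in R$.}
\end{enumerate}

Residents of $g'$ prefer $g'$ to $g$, so (a) follows from \eqref{eq:price}. If $g$ is confined, then by (a) only its residents hold it, which gives (b).

For (c), the values $f_i$ of the residents of $g'$ differ by at most $\eps$, by (a). The values $f_i$ of the crossers of both twins also differ by at most $\eps$, by (R1) and (O1). These two groups cover $R$ and share the crossers of $g'$. So any two values $f_i$ with $i\in R$ differ by at most $2\eps$. All of $g'$ is held within $R$, and hence
\[
\sum_{i\in R}f_i=K\,Y(g')+\sum_{i\text{ crosser of }g}c_i .
\]
Since $|R|=3K/2$, part (b) shows that the average of $f_i$ over $R$ is within $\eps/3$ of $M$. This proves (c).

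\medskip\noindent\textbf{Claim 2.} \emph{Every object of $G_s$ precedes every object of $G_{s+1}$.}

\smallskip
Let $o$ be the first object of $G_{s+1}$ and $\gamma$ the last object of $G_s$. Suppose that $o\before\gamma$, and let $U=C_s\cup\{o\}$.

Take a resident $i$ of $o$ with $x_{io}\ge1/K$, by (O2). She prefers $h_s(i)$ to $o$, so $h_s(i)\before o$. Thus $h_s(i)$ precedes all of $G_{s+1}$ and is confined. If $h_s(i)$ precedes its twin, Claim~1(b) applies to $i$. Otherwise the twin also precedes all of $G_{s+1}$ and is confined, and Claim~1(a) and (c) apply to $i$. In both cases $c_i\ge\min_{g\in G_s}Y(g)-3\eps$. By \eqref{eq:Y},
\[
x_i(U)\ \ge\ c_i+x_{io}\ \ge\ m_s-\frac1{20K}-\eta-3\eps+\frac1K .
\]

By (R4), some agent $j$ has homes $\gamma$ and $o$. By (R2), she prefers $\gamma$ to every other object of $G_s\cup\{o\}$. All of those objects precede $\gamma$, so she holds none of them. By \eqref{eq:upper} and \eqref{eq:Y},
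\[
x_j(U)=c_j\ \le\ m_s+\frac1{20K}+\eta+\eps .
\]

By (R1), $U$ is an upper contour set of $j$, so $x_j(U)\ge x_i(U)-\eps$. Combining the three inequalities and using \eqref{eq:small},
\[
\frac1K\ \le\ \frac1{10K}+2\eta+5\eps\ \le\ \frac1{10K}+10S\eps\ \le\ \frac3{20K}.
\]
This contradiction proves Claim~2.

\medskip
By Claim~2, all objects of $G_s$ are confined. Consider twins $g\before g'$, with the notation of Claim~1. A stayer $i$ of $g$ has $x_i(C_s)=c_i$, which is within $\eps$ of $Y(g)$. An agent $i\in R$ has $x_i(C_s)=f_i$, which is within $3\eps$ of $M$. A crosser of $g$ satisfies $f_i\ge c_i$, so $M+3\eps\ge Y(g)-\eps$. Equivalently,
\begin{equation}\label{eq:order}
Y(g)-Y(g')\le6\eps .
\end{equation}
Put $D=\max\{0,Y(g)-Y(g')\}\le6\eps$. From the definitions of $\varphi$ and $\psi$,
\begin{align*}
\varphi(Y(g),Y(g'))&=Y(g)-D/3,\\
\varphi(Y(g'),Y(g))&=M-D/3,\\
\psi(Y(g),Y(g'))=\psi(Y(g'),Y(g))&=M+D/3 .
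\end{align*}
So for every resident $i$ of $g$ or $g'$, the share $x_i(C_s)$ is within $5\eps$ of the value that \eqref{eq:target} gives when $y$ is replaced by $Y$. Since $\varphi$ and $\psi$ are $1$-Lipschitz, \eqref{eq:Y} yields
\[
|x_i(C_s)-a^s_i|\le\eta+5\eps=(5s+1)\eps .
\]
This completes the proof of (i).

\paragraph{Reading the output.} Consider the inductive step with $s=S$, so that $\eta=(5S-4)\eps$. Write $g^\pm=g^\pm_{S,1}$ and $z=z^S_1$. Since $v^S_1$ is a nonzero integer, $|z|\ge\rho_S$. By \eqref{eq:Y}, the difference $Y(g^+)-Y(g^-)$ is within $2\eta$ of $2z$. By \eqref{eq:small}, $2\rho_S-2\eta>6\eps$. Hence \eqref{eq:order} determines the order of the two twins: $g^+\before g^-$ if $z<0$, and $g^-\before g^+$ if $z>0$.

If $z<0$, then $i^*$ is a resident of the later twin. By Claim~1(a), she does not hold $o^*=g^+$. This proves (ii).

If $z>0$, then $i^*$ is a crosser of the earlier twin, and $x_{i^*o^*}=f_{i^*}-c_{i^*}$. By Claim~1(b) and (c), this is within $4\eps$ of
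\[
M-Y(g^-)=\tfrac23\bigl(Y(g^+)-Y(g^-)\bigr).
\]
Therefore
\[
\bigl|x_{i^*o^*}-\tfrac43z\bigr|\le4\eps+\tfrac43\eta\le\tfrac{20}3S\eps\le\tfrac23\rho_S .
\]
As $z\ge\rho_S$, the entry is positive. This proves (iii). \qed
\end{proof}

\section*{Proof of Theorem~\ref{th:main}}

\begin{proof}
An SD-envy-free assignment is $\eps$-envy-free for every $\eps\ge0$, so it suffices to prove the second statement. Decreasing $\delta$ only makes the search problem easier, so we may assume that $\delta=1/k$ for a positive integer $k$.

Take a NAND circuit with $c$ nodes. By adding unused inputs, we may assume that $c$ exceeds any constant depending on $k$. Apply Proposition~\ref{pr:program} with $d=c^k$, and build the relay profile. Then
\[
\frac1{\eps_0}=4000\,S\,d^3(15d)^{S-1},\qquad S<2c,
\]
so $\log_2(1/\eps_0)=O(kc\log c)$. Also $n^\delta\ge d^{2/k}=c^2$. For large $c$ we obtain
\begin{equation}\label{eq:pad}
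2^{-n^\delta}\le2^{-c^2}\le\eps_0 .
\end{equation}
By Proposition~\ref{pr:rigid}, every SD-efficient and $2^{-n^\delta}$-envy-free assignment has $x_{i^*o^*}>0$ if and only if the circuit outputs true.

It remains to check that the profile can be written in logspace. Number the residents of each object from $1$ to $K$, and let the first $K/2$ be its stayers. Each cohort sends consecutive blocks of its members to the objects of the next stage, and each object numbers its new residents in the order of the cohorts. An agent's next home and next number are then determined by partial sums of the values $5\pm\Delta_{p\kappa}$. Her ranking can be printed stage by stage while storing only her current and previous homes, numbers and roles. \qed
\end{proof}

\section*{Proof of Theorem~\ref{th:ps}}

\begin{proof}
The decision problem is in $\Pc$ by (F2). Also by (F2), Proposition~\ref{pr:rigid} applies to the PS assignment with $\eps=0$. For the profile in the proof of Theorem~\ref{th:main}, the entry $x_{i^*o^*}$ is therefore $0$ if the circuit outputs false, and at least $\frac43\rho_S$ otherwise. This proves $\Pc$-completeness.

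By \eqref{eq:pad}, $2^{-n^\delta}\le2^{-c^2}\le\rho_S/10$. So an estimate of the entry within $2^{-n^\delta}$ exceeds $2^{-c^2}$ if and only if the circuit outputs true. \qed
\end{proof}

\section*{Proof of Theorem~\ref{th:tiny}}

\begin{proof}
For $d\ge2$, take the program with $S=2d-1$, $v^1=(1,0,\dots,0)$, and $A^s=I$, $B^s=0$ for all $s<S$. It accepts, with $v^S_1=1$. By Proposition~\ref{pr:rigid}(iii) with $\eps=0$, every SD-efficient and SD-envy-free assignment for its relay profile has
\[
x_{i^*o^*}=\frac43\rho_S=\frac{1}{300\,d^3(15d)^{2d-2}} .
\]
Since $n=40d^2$, this is $2^{-\Omega(\sqrt n\log n)}$. \qed
\end{proof}

\section*{Proof of Theorem~\ref{th:prop}}

\begin{proof}
Form a bipartite graph with left vertices $(i,k)$, for $i\in N$ and $1\le k\le n$, and with $n$ copies of each object on the right. Join $(i,k)$ to all copies of $o$ whenever $r_i(o)\le k$, and give these edges weight $r_i(o)$. Define the cost of an assignment as $w(x)=\sum_{i,o}r_i(o)x_{io}$.

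A perfect matching of weight $W$ gives an assignment in which $x_{io}$ is $1/n$ times the number of copies of $o$ matched to vertices of $i$. This assignment has cost $W/n$. It is SD-proportional, since the vertices $(i,1),\dots,(i,k)$ are all matched within the top $k$ objects of $i$.

Conversely, let $x'$ be SD-proportional. Lay out the row $x'_i$ along $[0,1]$ in the order $\succ_i$. The segment $[(k-1)/n,k/n]$ contains only objects of rank at most $k$. Give its contents, multiplied by $n$, to $(i,k)$, and spread them equally over the copies. The result is a fractional perfect matching of weight $n\,w(x')$. Such an $x'$ exists, namely the uniform assignment.

The bipartite perfect matching polytope is integral. So a minimum-weight perfect matching, which can be found in $\RNC$~\cite{MVV87}, yields an SD-proportional assignment of minimum cost. Replace the rows of each group of agents with identical rankings by their average. This preserves SD-proportionality and the cost, and it ensures equal treatment of equals. An assignment that dominated the result would be SD-proportional and have strictly smaller cost. Hence the result is SD-efficient. \qed
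\end{proof}

\section*{Proof of Theorem~\ref{th:approx}}

\begin{proof}
The $L$ rounds use all $nL$ copies, so $x$ is bistochastic. By the minimality of each matching, the following holds.
\begin{itemize}
\item[($*$)] If agent $i$ receives $b$ in round $k$ and $a\succ_ib$, then no copy of $a$ remains after round $k$.
\end{itemize}

Let $U$ be an upper contour set of $i$. If $i$ receives an object of $U$ in every round, then $x_i(U)=1$. Otherwise, let $k$ be the first round in which she does not. Then $x_i(U)\ge(k-1)/L$, and by ($*$) every agent $j$ has $x_j(U)\le k/L$. Thus $x$ is $\eps$-envy-free.

Suppose that $x$ is not SD-efficient. By (F1), there is a cycle of distinct objects $o_1,\dots,o_t$, with $o_0=o_t$, such that for each $\ell$ some agent $i_\ell$ receives $o_\ell$ in a round $k_\ell$ and prefers $o_{\ell-1}$ to it. By ($*$), $k_{\ell-1}\le k_\ell$ for all $\ell$, where $k_0=k_t$. So all these rounds coincide, and the agents $i_\ell$ are distinct. Giving each $i_\ell$ the copy of $o_{\ell-1}$ received by her predecessor on the cycle lowers the weight of that round's matching. This is a contradiction.

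After adding dummy agents with edges of weight zero, each round is a minimum-weight perfect matching problem on at most $2nL$ vertices. In each round, run $O(\log(2L))$ independent instances of the algorithm of~\cite{MVV87} in parallel and keep the best matching. All rounds then succeed with probability at least $1/2$, and the total parallel time is $O(L\log^2(nL))$. \qed
\end{proof}

\end{document}
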